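\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{enumerate}

\def\N{\mathbb N}
\def\E{\mathbb E}
\def\U{\mathfrak{U}}
\def\H{\mathcal{H}}
\def\C{\mathcal{C}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}

\title{On compactifications and naive corners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A naive corner in the square of a group is a triple of the form $(x,y)$, $(gx,y)$, $(x,gy)$. Austin asked whether every subset of density $\delta$ in the square of a compact group contains a proportion $c(\delta)>0$ of all naive corners. We give a positive answer for connected compact groups, and for finite groups whose Sylow subgroups at the small primes are abelian. Using compactifications of ultraproducts, we also show that the full question is equivalent to its restriction to finite $p$-groups, one prime at a time. This last case is left open.
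\end{abstract}

\maketitle

\section{Introduction}

Austin \cite{Aus} asked whether for every $\delta>0$ there is some $c>0$ such that, for every compact group $G$ and every Borel set $A\subseteq G\times G$ of Haar measure at least $\delta$, the set of triples $(x,y,g)$ with
$$
(x,y),\ (gx,y),\ (x,gy)\in A
$$
has measure at least $c$. He called these configurations \emph{naive corners}. For finite groups the question is Problem 18 in Green's list \cite{Gre}. The answer is positive for abelian groups, by the counting form of the theorem of Ajtai and Szemer\'edi \cite{AjSz}. Austin showed that it is also positive for groups which are sufficiently quasirandom in terms of $\delta$, in the sense of Gowers \cite{Gow}. Apart from immediate consequences of these two results, we know of no other published case. For instance, neither of them applies to the powers of $\mathrm{Alt}(5)$ or of $\mathrm{SU}(2)$.

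The difficulty lies in the side on which $g$ acts. In the configuration $(x,y)$, $(xg,y)$, $(x,gy)$, which goes back to Bergelson, McCutcheon and Zhang \cite{BMZ}, the last two points have the same product. This allowed Solymosi \cite{Sol} to treat it in all finite groups with the triangle removal lemma. For a naive corner the products $gx\cdot y$ and $gy\cdot x$ differ by the commutator $[x,y]$, so the triangles to be counted are twisted.

Our approach comes from the work of Palac\'in \cite{Pal} on product-free sets. He showed that an ultraproduct of finite groups has a large product-free set exactly when its universal internal compactification is non-trivial. Thus dense sets see the group only through its representations of bounded dimension. We show that a similar principle governs naive corners, provided that it is applied twice: once to the group, and once to the common kernel of these representations.

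We do not settle Austin's question in full. We answer it for two large classes of groups and we isolate what remains. The first class appears below in Corollary \ref{C:Connected}.

\begin{theorem}\label{T:Conn}
For any $\delta>0$ there is some $c>0$ such that the following holds. If $G$ is a connected compact group and $A\subseteq G\times G$ has measure at least $\delta$, then the triples $(x,y,g)$ giving a naive corner in $A$ have measure at least $c$.
\end{theorem}

The same proof covers all direct products of finite simple groups. For the powers of a fixed finite group, such statements are instances of the same-set hitting problem of H\k{a}z{\l}a, Holenstein and Mossel \cite{HHM}.

The next result is Corollary \ref{C:Sylow}. It covers all groups with abelian Sylow subgroups, and all groups whose order has no small prime divisor.

\begin{theorem}\label{T:Syl}
For any $\delta>0$ there are $P\in\N$ and $c>0$ such that the following holds. Suppose that $G$ is a finite group whose Sylow $p$-subgroups are abelian for all $p\le P$. Then for every $A\subseteq G\times G$ of size at least $\delta|G|^2$, at least $c|G|^3$ triples $(x,y,g)$ give a naive corner in $A$.
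\end{theorem}

This is a consequence of a general reduction, Theorem \ref{T:Main}, which also yields the following.

\begin{theorem}\label{T:Red}
Austin's question has a positive answer for all compact groups if and only if, for each prime $p$, it has a positive answer for finite $p$-groups with a constant $c=c(p,\delta)$ which may depend on $p$.
\end{theorem}

Each positive result also gives a counting version of Roth's theorem for the same groups. Indeed, naive corners in $\{(x,y):x^{-1}y\in B\}$ correspond to progressions $h^{-1}z,z,hz$ in $B$.

In Section \ref{S:Walks} we show that corners can be composed, so that $g$ may be built by a short random walk along subgroups. In Section \ref{S:Comp} we pass to the quotient seen by the compactifications, and this reduces the problem to nilpotent groups. Section \ref{S:Abelian} treats ultraproducts with abelian compactification, which disposes of the large primes. The pieces are assembled in Section \ref{S:p}.

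\section{A non-standard formulation}

\subsection{Counting corners}
Compact groups are metrizable and carry their Haar probability measure $\mu$. Subgroups are closed, sets and functions are Borel, and $\E$ denotes an average. We write $[x,y]=x^{-1}y^{-1}xy$. For bounded real functions on $G\times G$, set
$$
\Lambda(f_0,f_1,f_2)=\E_{x,y,g}\,f_0(x,y)f_1(gx,y)f_2(x,gy).
$$
Given $A\subseteq G\times G$ and $g\in G$, let
$$
A_g=\{(x,y)\in A: (gx,y)\in A \text{ and } (x,gy)\in A\},
$$
so that $\Lambda(A):=\Lambda(1_A,1_A,1_A)=\E_g\,\mu(A_g)$. Let $c_G(\delta)$ be the infimum of $\Lambda(A)$ over all $A$ with $\mu(A)\ge\delta$.

\begin{definition}
A class $\C$ of compact groups is \emph{recurrent} if $\inf_{G\in\C}c_G(\delta)>0$ for every $\delta\in(0,1]$.
\end{definition}

Austin's question is whether the class of all compact groups is recurrent. A finite union of recurrent classes is recurrent. So is any finite set of finite groups, because of the term $g=1$.

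\begin{lemma}\label{L:Basic}
Let $G$ be a compact group.
\begin{enumerate}[$(i)$]
\item If $H\le G$ and $\mu(A)\ge\delta$, then $\E_{h\in H}\,\mu(A_h)\ge \frac{\delta}{2}c_H(\frac\delta2)$.
\item If $Q$ is a quotient of $G$, then $c_Q(\delta)\ge c_G(\delta)$.
\item We have $c_G(\delta)\ge(\frac\delta2)^3\inf_Q c_Q(\frac\delta2)$, where $Q$ ranges over the Lie quotients of $G$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $(i)$, consider the sets $A^{x,y}=\{(a,b)\in H^2:(ax,by)\in A\}$. Their average measure is $\mu(A)$, so they have measure at least $\delta/2$ for a set of pairs $(x,y)$ of measure at least $\delta/2$. The average of $\Lambda(A^{x,y})$, computed in $H$, is $\E_{h\in H}\,\mu(A_h)$.

Part $(ii)$ follows by taking preimages. For $(iii)$, the Peter--Weyl theorem shows that $1_A$ is an $L^1$-limit of its averages $f$ over the cosets of $N\times N$, where $G/N$ is a Lie group. Each such $f$ is at least $\delta/2$ on a set of measure at least $\delta/2$, and $|\Lambda(A)-\Lambda(f,f,f)|\le3\|1_A-f\|_1$.
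\end{proof}

We use three known results. The first is the triangle removal lemma of Ruzsa and Szemer\'edi \cite{RuSz}.

\begin{fact}\label{F:Removal}
For any $\delta>0$ there is some $\rho>0$ such that a tripartite graph with parts of size $n$ and at least $\delta n^2$ edge-disjoint triangles has at least $\rho n^3$ triangles.
\end{fact}

\begin{fact}\label{F:Abelian}
Finite abelian groups and tori form a recurrent class.
\end{fact}

For finite groups this is the corners theorem, see \cite{AjSz,Sol}. For a torus, apply Lemma \ref{L:Basic}$(i)$ to the subgroups of $m$-torsion points. These equidistribute as $m$ grows, and $g\mapsto\mu(A_g)$ is continuous.

A compact group is \emph{$D$-quasirandom} if its non-trivial irreducible representations have dimension at least $D$. The following is immediate from \cite[Theorem B]{Aus}.

\begin{fact}\label{F:Austin}
For any $\delta>0$ there is some $D$ such that $c_G(\delta)\ge\delta^3/4$ for every $D$-quasirandom compact group $G$.
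\end{fact}

\subsection{Ultraproducts}
Fix a non-principal ultrafilter $\U$ on $\N$ and let $G=\prod_\U G_n$ be an ultraproduct of finite groups. A set, subgroup, function or representation is \emph{internal} if it is given by a sequence of such objects for the groups $G_n$. Measures, averages and norms of internal objects are computed in $G_n$, and then the limit along $\U$ is taken. All numerical parameters, such as $D$ and $k$ below, are standard.

Put $c_G(\delta)=\lim_\U c_{G_n}(\delta)$, and call $G$ \emph{recurrent} if this is positive for every $\delta\in(0,1]$. Equivalently, $\Lambda(A)>0$ for every internal $A\subseteq G\times G$ of positive measure. A class of finite groups is recurrent if and only if all ultraproducts of its members are.

Following \cite{Pal}, an \emph{internal compactification} of $G$ is a homomorphism with dense image into a compact Hausdorff group, such that the preimages of any two disjoint closed sets are separated by an internal set. The universal one is denoted by $\mathrm{int}\,bG$. An internal unitary representation of finite dimension $d$ yields an internal compactification, by taking limits in $\mathrm U(d)$. These are the only compactifications that we need.

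\section{Walks along subgroups}\label{S:Walks}

The starting point is that corners can be composed:
\begin{equation}\label{E:Compose}
(A_g)_h\subseteq A_{gh}.
\end{equation}
Indeed, if $(x,y)$, $(hx,y)$ and $(x,hy)$ lie in $A_g$, then $(x,y)$, $(ghx,y)$ and $(x,ghy)$ lie in $A$. It is important that we may choose the law of $h$ after seeing $g$.

\begin{definition}
Let $\H$ be a class of compact groups containing the trivial group. An \emph{$\H$-walk of length $\ell$} in $G$ is a sequence $g_0,\dots,g_\ell$ of random elements of $G$ obtained as follows. At step $j$, a subgroup $H_j\in\H$ of $G$ is chosen using the past and fresh randomness. Then $h_j$ is drawn from the Haar measure of $H_j$, and $g_j=g_{j-1}h_j$. The walk is \emph{uniform} if $g_0=1$ and $g_\ell$ is Haar distributed in $G$.
\end{definition}

We speak of \emph{abelian} walks when $\H$ is the class in Fact \ref{F:Abelian}, and of \emph{nilpotent} walks when it is the class of finite nilpotent groups.

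\begin{lemma}\label{L:Walk}
Let $\H$ be recurrent. For any $\ell$ and $\delta>0$ there is some $c>0$ such that, for every $\H$-walk of length $\ell$ in a compact group $G$ and every $A\subseteq G\times G$,
$$
\E\,\mu(A_{g_0})\ge\delta \ \Rightarrow\ \E\,\mu(A_{g_\ell})\ge c .
$$
In particular, the groups with a uniform $\H$-walk of length $\ell$ form a recurrent class.
\end{lemma}
\begin{proof}
By induction we may assume that $\ell=1$. With probability at least $\delta/2$ we have $\mu(A_{g_0})\ge\delta/2$. Condition on such a $g_0$ and on $H_1$. By \eqref{E:Compose} and Lemma \ref{L:Basic}$(i)$ applied to $A_{g_0}$, the conditional expectation of $\mu(A_{g_1})$ is at least $\frac\delta4\inf_{H\in\H}c_H(\frac\delta4)$.
\end{proof}

To handle direct products with arbitrarily many factors, we need walks in each factor which are exactly uniform. They are provided by a version of the filling scheme for Markov chains, see \cite{LoWi}.

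\begin{lemma}\label{L:Filling}
If $S$ is a finite group or a compact connected simple Lie group, then $S$ has a uniform abelian walk.
\end{lemma}
\begin{proof}
Let $\nu$ be the law of a Haar random element of a random abelian subgroup. If $S$ is finite, the subgroup is generated by a uniformly random element. Otherwise it is a Haar random conjugate of a maximal torus $T$. We claim that for large $j$ the convolution power $\nu^{*j}$ has a bounded density $\nu_j$, and that $\|\nu_j-1\|_\infty$ decays exponentially.

For finite $S$ this holds because $\nu$ has full support. In the Lie case, Weyl's integration formula shows that the density of $\nu$ at the conjugates of $t\in T$ is a constant multiple of $|\Delta(t)|^{-2}$, where $\Delta$ is the Weyl denominator. As $|\Delta|^{-\epsilon}$ is integrable on $T$ for small $\epsilon>0$, this density lies in $L^q(S)$ for some $q>1$. By Young's inequality, $\nu_m\in L^2(S)$ for some $m$. On an irreducible representation $V$ the measure $\nu$ acts as the scalar $\dim V^T/\dim V$. This is less than $1$ for non-trivial $V$, and it tends to $0$ as $V$ varies since $\nu_m\in L^2(S)$. So these scalars are bounded by some $\lambda<1$, whence $\|\nu_{2m+i}-1\|_\infty\le\lambda^i\|\nu_m\|_2^2$. This proves the claim.

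Choose $k$ so large that $\nu_k\ge1/2$ and that $u=\sum_{j\ge k}(\nu_j-1)$ satisfies $\|u\|_\infty\le1/4$. Put $\sigma=u+1/4$, so that $0\le\sigma\le\nu_k$. Take $k$ steps with law $\nu$. Having arrived at $g$, take one more such step with probability $\sigma(g)/\nu_k(g)$, and a trivial step otherwise. The final position has density
$$
\nu_k-\sigma+\sigma*\nu=\nu_k-(u-u*\nu)=1. \qedhere
$$
\end{proof}

Suppose that finitely many groups have uniform abelian walks of length at most $\ell$. Running these walks independently, padded with trivial steps, gives a uniform abelian walk of length $\ell$ in their direct product. We can now prove Theorem \ref{T:Conn}.

\begin{cor}\label{C:Connected}
The class of connected compact groups is recurrent, and so is the class of finite direct products of finite simple groups.
\end{cor}
\begin{proof}
By Lemma \ref{L:Basic}$(ii)$ and $(iii)$, in the connected case it suffices to consider groups $G=T\times S_1\times\dots\times S_m$, where $T$ is a torus and the $S_i$ are compact simply connected simple Lie groups. In the finite case $G$ has the same form, with $T$ finite abelian and the $S_i$ non-abelian simple.

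Fix $\delta$, and let $D$ be given by Fact \ref{F:Austin} for $\delta/2$. Write $G=G_1\times G_2$, where $G_1$ is the product of those $S_i$ which are $D$-quasirandom. Then $G_1$ is $D$-quasirandom. The other $S_i$ fall into finitely many isomorphism types, depending only on $D$. For Lie groups this is because their dimension is at most $D^2$, and for finite groups it follows from Jordan's theorem (Fact \ref{F:Jordan} below). By Lemma \ref{L:Filling}, the group $G_2$ has a uniform abelian walk whose length depends only on $D$.

Let $g_0$ be Haar random in $G_1$ and continue with this walk. The final position is Haar distributed in $G$. If $\mu(A)\ge\delta$, then $\E\,\mu(A_{g_0})\ge\delta^4/64$ by Lemma \ref{L:Basic}$(i)$. Fact \ref{F:Abelian} and Lemma \ref{L:Walk} finish the proof.
\end{proof}

\section{Compactifications of ultraproducts}\label{S:Comp}

For a finite group $G$, let $K_D(G)$ be the intersection of the kernels of its irreducible representations of dimension at most $D$, and put
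$$
L_D(G)=K_D(K_D(G)).
$$
These are characteristic subgroups, and both decrease as $D$ grows. We use the same notation for the corresponding internal subgroups of an ultraproduct.

\subsection{Twisted triangles}
Let $G$ be finite. To functions $f_1,f_2$ on $G\times G$ we associate
$$
F_1(y,\sigma)=f_1(\sigma y^{-1},y)\quad\text{and}\quad F_2(x,\tau)=f_2(x,\tau x^{-1}).
$$
The substitution $\tau=gyx$ gives $gy=\tau x^{-1}$ and $gx=\tau[x,y]y^{-1}$. Hence
\begin{equation}\label{E:Twist}
\Lambda(f_0,f_1,f_2)=\E_{x,y,\tau}\,f_0(x,y)\,F_1(y,\tau[x,y])\,F_2(x,\tau).
\end{equation}
Let $\pi$ denote right translation, $\pi(u)\xi(\sigma)=\xi(\sigma u)$. On functions of two variables it acts on the second one.

Given a vector $v$ in a unitary representation $\pi$ of a finite group $K$, we write $v_\theta$ for its isotypic component at an irreducible representation $\theta$, and $d_\theta$ for the dimension of $\theta$. Schur orthogonality yields
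\begin{equation}\label{E:Schur}
\E_{u\in K}|\langle\pi(u)v,w\rangle|^2\le\sum_\theta\frac{\|v_\theta\|^2\|w_\theta\|^2}{d_\theta}.
\end{equation}

The next estimate is close to the one underlying Austin's proof of Fact \ref{F:Austin}.

\begin{lemma}\label{L:Commutator}
Let $\rho$ be a unitary representation of a finite group $G$ whose irreducible constituents have dimension at least $D$. For any families of vectors $(v_y)_{y\in G}$ and $(w_x)_{x\in G}$,
$$
\big|\E_{x,y}\langle\rho([x,y])v_y,w_x\rangle\big|\le D^{-1}\big(\E_y\|v_y\|^2\big)^{1/2}\big(\E_x\|w_x\|^2\big)^{1/2}.
$$
\end{lemma}
\begin{proof}
By Cauchy--Schwarz we may assume that $\rho$ is irreducible, of dimension $d$ and with character $\chi$. Put $v_y'=\rho(y)v_y$ and $w'_x=\rho(x)w_x$. The average to be estimated equals $\E_y\langle v'_y,z_y\rangle$, where $z_y=\E_x\,\rho(x^{-1}y)w'_x$. By Schur's lemma,
$$
\E_y\|z_y\|^2=\E_{x,t}\big\langle\E_y\,\rho(y^{-1}tx^{-1}y)w'_x,w'_t\big\rangle=\frac1d\,\E_{x,t}\,\chi(tx^{-1})\langle w'_x,w'_t\rangle .
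$$
Convolution with $\chi$ has norm $1/d$ on $L^2(G)$, so this is at most $d^{-2}\,\E_x\|w_x\|^2$.
\end{proof}

\begin{proposition}\label{P:Inverse}
Let $G$ be a finite group, let $K=K_D(G)$ and $L=L_D(G)$, and let $f_0,f_1,f_2$ take values in $[-1,1]$.
\begin{enumerate}[$(i)$]
\item If $f_1$ has mean zero on every set $Lx\times\{y\}$, then $|\Lambda(f_0,f_1,f_2)|\le2D^{-1/4}$.
\item If $K=G'$, then
$$
\Lambda(f_0,f_1,f_2)^2\le\max_\theta\frac{\|(F_1)_\theta\|^2}{d_\theta}+\frac1D,
$$
where $\theta$ ranges over the irreducible representations of $K$.
\end{enumerate}
\end{proposition}
\begin{proof}
Set $\xi_y=F_1(y,\cdot)$, $\eta_x=F_2(x,\cdot)$ and $\rho=\pi\otimes\pi$. By \eqref{E:Twist} and Cauchy--Schwarz,
$$
\Lambda(f_0,f_1,f_2)^2\le\E_{x,y}\langle\pi([x,y])\xi_y,\eta_x\rangle^2=\E_{x,y}\langle\rho([x,y])(\xi_y\otimes\xi_y),\eta_x\otimes\eta_x\rangle .
$$
Let $\Pi=\E_{u\in K}\,\rho(u)$ be the projection onto the $K$-invariant vectors. It commutes with $\rho$, and every irreducible constituent of its kernel has dimension greater than $D$. Lemma \ref{L:Commutator} therefore gives
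\begin{equation}\label{E:Low}
\Lambda(f_0,f_1,f_2)^2\le\big|\E_{x,y}\langle\rho([x,y])\Pi(\xi_y\otimes\xi_y),\eta_x\otimes\eta_x\rangle\big|+D^{-1}.
\end{equation}

In case $(i)$, each $\xi_y$ has mean zero on every coset of $L$. So it has no component at any irreducible representation of $K$ of dimension at most $D$. By \eqref{E:Schur},
$$
\|\Pi(\xi_y\otimes\xi_y)\|^2=\E_{u\in K}\langle\pi(u)\xi_y,\xi_y\rangle^2\le D^{-1},
$$
and so the right-hand side of \eqref{E:Low} is at most $2D^{-1/2}$.

In case $(ii)$, every commutator lies in $K$, so $\rho([x,y])\Pi=\Pi$. By \eqref{E:Schur}, the first term in \eqref{E:Low} is
$$
\E_{x,y}\,\E_{u\in K}\langle\pi(u)\xi_y,\eta_x\rangle^2\le\sum_\theta\frac{\|(F_1)_\theta\|^2\|(F_2)_\theta\|^2}{d_\theta}.
$$
It remains to note that $\sum_\theta\|(F_2)_\theta\|^2\le1$.
\end{proof}

\subsection{Passing to the quotient}
In the next statement, the constants for the quotients may depend on $D$ in an arbitrary way.

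\begin{proposition}\label{P:Quotient}
Let $G$ be an ultraproduct of finite groups. If $G/L_D(G)$ is recurrent for every $D$, then $G$ is recurrent.
\end{proposition}
\begin{proof}
Let $A\subseteq G\times G$ be internal with $\mu(A)=\delta>0$, and put $f=1_A$ and $\eta=\delta/24$. For $i=1,2$, let $E^i_D$ be the operator averaging over the cosets of $L_D(G)$ in the $i$th coordinate. For fixed $i$ these are increasing orthogonal projections, so the norms $\|E^i_Df\|_2$ increase to a limit. Hence we can fix $D$ such that
$$
\|E^i_{D'}f-E^i_Df\|_2\le\eta\quad\text{for all } D'\ge D \text{ and } i=1,2.
$$
Write $L=L_D(G)$. Take any $D'\ge D$ and set $f_i=E^i_{D'}f$. Applying Proposition \ref{P:Inverse}$(i)$ twice, the second time with the two coordinates exchanged, we get
\begin{equation}\label{E:Replace}
|\Lambda(A)-\Lambda(f,f_1,f_2)|\le4D'^{-1/4}.
\end{equation}
So it suffices to bound $\Lambda(f,f_1,f_2)$ from below independently of $D'$.

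Let $B_i=\{f_i<\eta\}$ and $A_i=\{E^i_D1_{B_i}<1/3\}$. Then
$$
\mu(A\setminus A_i)\le3\langle f,E^i_D1_{B_i}\rangle=3\langle E^i_Df,1_{B_i}\rangle\le6\eta=\delta/4.
$$
Thus $A'=A\cap A_1\cap A_2$ has measure at least $\delta/2$. Note that $A_i$ is invariant under $L$ in the $i$th coordinate.

Fix an internal section $s:G/L\to G$. For $k,k'\in L$, let
$$
A'_{k,k'}=\{(\bar x,\bar y)\in(G/L)^2:(k\,s(\bar x),k's(\bar y))\in A'\}.
$$
For a proportion at least $\delta/6$ of the pairs $(k,k')$, this set has density at least $\delta/6$. Suppose that $(\bar x,\bar y,\bar g)$ gives a corner in it. Put $x=k\,s(\bar x)$ and $y=k's(\bar y)$, and let $g$ be any element of the coset $\bar g$. By the invariance of $A_1$ and $A_2$,
$$
(x,y)\in A,\qquad(gx,y)\in A_1,\qquad(x,gy)\in A_2 .
$$
Hence these three conditions hold on a set of triples $(x,y,g)$ of measure at least $\frac\delta6c_{G/L}(\frac\delta6)$. For each such triple, at least a third of the elements $l\in L$ satisfy both $f_1(lgx,y)\ge\eta$ and $f_2(x,lgy)\ge\eta$. Averaging over $l$, we obtain
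$$
\Lambda(f,f_1,f_2)\ge\frac{\eta^2}3\cdot\frac\delta6\,c_{G/L}\Big(\frac\delta6\Big)>0 .
$$
Letting $D'$ tend to infinity in \eqref{E:Replace}, we conclude that $\Lambda(A)>0$.
\end{proof}

\subsection{The structure of the quotient}
We need Jordan's theorem, see \cite[Theorem 14.12]{Isa}.

\begin{fact}\label{F:Jordan}
For any $D$ there is some $J$ such that every finite subgroup of $\mathrm U(d)$, with $d\le D$, has an abelian normal subgroup of index at most $J$.
\end{fact}

\begin{lemma}\label{L:Series}
For any $D$ there is some $\ell$ such that, for every finite group $G$, the quotient $G/L_D(G)$ has a subnormal series of length at most $\ell$ in which each factor has a uniform abelian walk of length at most $\ell$.
\end{lemma}
\begin{proof}
Both $G/K_D(G)$ and $K_D(G)/L_D(G)$ are subdirect products of finite unitary groups of degree at most $D$. So it suffices to treat one such subdirect product $Q\le\prod_iQ_i$.

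Let $s=\lceil\log_2J\rceil$. In each $Q_i$ choose normal subgroups $Q_i=Q_{i,0}\ge\dots\ge Q_{i,s}$ such that $Q_{i,s}$ is abelian of index at most $J$, and each factor is trivial or a chief factor of $Q_i$. Put $R_j=Q\cap\prod_iQ_{i,j}$. Then $R_s$ is abelian.

For $j<s$, the group $R_j/R_{j+1}$ embeds in $\prod_iQ_{i,j}/Q_{i,j+1}$. Its image in the $i$th factor is normal in $Q_i/Q_{i,j+1}$, so it is trivial or the whole factor. Hence $R_j/R_{j+1}$ is a subdirect product of simple groups of order at most $J$, and so it is isomorphic to a direct product of some of them. By Lemma \ref{L:Filling}, it has a uniform abelian walk whose length is bounded in terms of $J$.
\end{proof}

\begin{cor}\label{C:Nilpotent}
Let $\C$ be a class of finite groups closed under subgroups and quotients. If the nilpotent members of $\C$ form a recurrent class, then $\C$ is recurrent.
\end{cor}
\begin{proof}
Let $N$ be a normal subgroup of a finite group $Q$, and let $\bar H\le Q/N$ be abelian. If $H\le Q$ is minimal among the subgroups mapping onto $\bar H$, then $H\cap N$ lies in the Frattini subgroup of $H$, so $H$ is nilpotent. The uniform measure on $H$ projects to the uniform measure on $\bar H$. Thus a uniform abelian walk in $Q/N$ lifts to a nilpotent walk in $Q$. Following it by a uniform nilpotent walk in $N$ gives a uniform nilpotent walk in $Q$.

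By induction along the series of Lemma \ref{L:Series}, each $G/L_D(G)$ with $G\in\C$ has a uniform nilpotent walk of length bounded in terms of $D$. Its steps lie in $\C$. By Lemma \ref{L:Walk}, for each $D$ these quotients form a recurrent class. Now apply Proposition \ref{P:Quotient} to an arbitrary ultraproduct of members of $\C$.
\end{proof}

\section{Abelian compactifications}\label{S:Abelian}

A nilpotent group may have arbitrarily many Sylow subgroups, so we cannot walk through them one at a time. In this section we deal with all large primes at once. The twist in \eqref{E:Twist} will be absorbed by a compactification of the derived subgroup.

Let $G$ be an ultraproduct of finite groups and $N$ an internal subgroup. For internal functions $\beta$ on $N$ and $F$ on $G\times G$, write
$$
(\beta*F)(y,\sigma)=\E_{u\in N}\,\beta(u)F(y,\sigma u).
$$
By a \emph{kernel} we mean a bounded, non-negative internal function $\beta$ on $N$ of mean $1$ with the following two properties.
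\begin{enumerate}[$(a)$]
\item It is a positive multiple of a character of $N$.
\item For every $\epsilon>0$, there is a partition of $N$ into finitely many internal cells such that $|\beta(u^{-1}v)-\beta(u'^{-1}v)|\le\epsilon$ whenever $u,u'$ lie in the same cell and $v\in N$.
\end{enumerate}
By $(a)$, a kernel is a symmetric class function. It acts on the $\theta$-isotypic component as a scalar $\widehat\beta(\theta)\in[0,1]$, and $\|\beta\|_2^2=\sum_\theta d_\theta^2\,\widehat\beta(\theta)^2$.

The next lemma is a form of the usual decomposition of a function into almost periodic and weakly mixing parts \cite{Fur}.

\begin{lemma}\label{L:Kernels}
For every internal $F:G\times G\to[0,1]$ there are kernels $\beta_1,\beta_2,\dots$ such that
\begin{enumerate}[$(i)$]
\item $\max_\theta\|(F-\beta_k*F)_\theta\|^2/d_\theta\le1/k$ for every $k$, and
\item the sequence $(\beta_k*F)_k$ is Cauchy in $L^2$.
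\end{enumerate}
\end{lemma}
\begin{proof}
Put $m(\theta)=\|F_\theta\|^2$ and $\Theta_k=\{\theta:m(\theta)\ge d_\theta/k\}$. As $\sum_\theta m(\theta)\le1$, the internal representation $\vartheta=\bigoplus_{\theta\in\Theta_k}\theta$ has dimension $d\le k$. If $\Theta_k$ is empty, take $\beta_k=1$. Otherwise, let $\chi$ be the character of $\vartheta$ and put
$$
\beta_k=\frac{|d+\chi|^{2r}}{\E\,|d+\chi|^{2r}}
$$
for a large integer $r$. The numerator is a character and the denominator is at least $1$. Property $(b)$ holds because $\beta_k(u)$ is a uniformly continuous function of $\vartheta(u)\in\mathrm U(d)$.

The function $|d+\operatorname{tr}U|$ attains its maximum on $\mathrm U(d)$ only at the identity. By the pigeonhole principle, the preimage under $\vartheta$ of any ball around the identity has positive measure. So $\beta_k$ concentrates on these preimages as $r$ grows, and we can choose $r$ with $\widehat\beta_k(\theta)\ge1-1/k$ for all $\theta\in\Theta_k$. This gives $(i)$.

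For $(ii)$, let $P_k$ be the projection onto the components in $\Theta_k$. The numbers $a_k=\|P_kF\|_2^2$ increase to a limit $a$, so $(P_kF)_k$ is Cauchy. For $j\ge k$, split the representations into $\Theta_k$, $\Theta_j\setminus\Theta_k$ and the rest. This gives
$$
\|\beta_k*F-P_kF\|_2^2\le k^{-2}+(a_j-a_k)+\frac1j\sum_\theta d_\theta\,\widehat\beta_k(\theta)^2 .
$$
The last sum is at most $\|\beta_k\|_2^2$. Letting $j$ tend to infinity, we see that the left-hand side is at most $k^{-2}+a-a_k$, which tends to $0$.
\end{proof}

\begin{theorem}\label{T:AbelianComp}
Let $G$ be an ultraproduct of finite groups whose internal irreducible representations of finite dimension are all one-dimensional. Then $G$ is recurrent.
\end{theorem}

The hypothesis holds whenever $\mathrm{int}\,bG$ is abelian. Indeed, an irreducible character of degree $d$ has average $1/d$ on commutators, and this average is $d$ if the associated compactification is abelian.

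\begin{proof}
Let $N=\prod_\U G_n'$. By hypothesis $K_D(G)=N$ for every $D$. Let $A\subseteq G\times G$ be internal with $\mu(A)=\delta>0$, and let $F_1,F_2$ be associated with $f_1=f_2=1_A$. Thus
$$
F_1(y,xy)=F_2(x,yx)=1_A(x,y).
$$
Put $\eta=\delta/4$ and $\epsilon=\delta^2/128$. Apply Lemma \ref{L:Kernels} to $F_1$, and fix $k$ with $\|\beta_j*F_1-\beta_k*F_1\|_2\le\epsilon$ for all $j\ge k$. Write $\beta=\beta_k$. Partition $N$ into cells as in $(b)$, for $\beta$ and the error $\eta/8$, and let $M$ be the number of cells.

Take any $j\ge k$ and set $F=\beta_j*F_1$. By Proposition \ref{P:Inverse}$(ii)$ and Lemma \ref{L:Kernels}$(i)$, the value $\Lambda(A)$ differs by at most $j^{-1/2}$ from
$$
\Lambda_j=\E_{x,y,\tau}\,1_A(x,y)\,F(y,\tau[x,y])\,F_2(x,\tau).
$$
So it suffices to bound $\Lambda_j$ from below independently of $j$.

Let $B=\{F<\epsilon\}$ and $h=\beta*1_B$. We have
$$
\langle F_1,h\rangle=\langle\beta*F_1,1_B\rangle\le\langle F,1_B\rangle+\epsilon\le2\epsilon ,
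$$
so the set where $F_1=1$ and $h>\eta/4$ has measure at most $8\epsilon/\eta=\delta/4$. Next, let $S$ be the set where $F_2=1$ and $\beta*F_2<\eta$. Since $\beta$ acts as a positive semidefinite operator fixing the constants,
$$
\mu(S)^2\le\langle1_S,\beta*1_S\rangle\le\eta\,\mu(S),
$$
and so $\mu(S)\le\delta/4$. Therefore, the pairs $(x,y)\in A$ with
$$
h(y,xy)\le\eta/4\quad\text{and}\quad(\beta*F_2)(x,yx)\ge\eta
$$
form a set of measure at least $\delta/2$. Choose a cell $C$ such that those among them with $[x,y]\in C$ form a set $A'$ of measure at least $\delta/(2M)$, and fix $u_0\in C$. Since $h(y,\tau u)=\E_{v\in N}\,\beta(u^{-1}v)1_B(y,\tau v)$ for $u\in N$, property $(b)$ gives
\begin{equation}\label{E:Cell}
|h(y,\tau u)-h(y,\tau u_0)|\le\eta/8\quad\text{for all }u\in C\text{ and all }y,\tau\in G.
\end{equation}

Consider the tripartite graph on three copies of $G$ in which
\begin{itemize}
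\item $x$ is joined to $y$ if $(x,y)\in A'$,
\item $x$ is joined to $\tau$ if $(\beta*F_2)(x,\tau)\ge\eta$, and
\item $y$ is joined to $\tau$ if $h(y,\tau u_0)\le3\eta/8$.
\end{itemize}
If $(x,y)\in A'$, then $yx[x,y]=xy$ and \eqref{E:Cell} show that $(x,y,yx)$ is a triangle. These triangles are edge-disjoint. By Fact \ref{F:Removal}, the set of all triangles has measure at least some $\rho>0$ which depends only on $\delta/M$.

Let $(x,y,\tau)$ be any triangle and put $c=[x,y]\in C$. By \eqref{E:Cell} we have $h(y,\tau c)\le\eta/2$. As $\beta$ is a class function on $N$ and $c\in N$, we also have $\E_u\,\beta(u)1_B(y,\tau uc)=h(y,\tau c)$. Since $F\ge\epsilon$ outside $B$, it follows that
$$
\E_{u\in N}\,\beta(u)F(y,\tau uc)F_2(x,\tau u)\ge\epsilon\big((\beta*F_2)(x,\tau)-h(y,\tau c)\big)\ge\epsilon\eta/2 .
$$
The value of $\Lambda_j$ does not change if we replace $\tau$ by $\tau u$ and average over $u$ with weight $\beta(u)$. Hence $\Lambda_j\ge\rho\epsilon\eta/2$. This bound does not depend on $j$, and so $\Lambda(A)>0$.
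\end{proof}

In the finite setting this reads as follows.

\begin{cor}\label{C:Linear}
For any $\delta>0$ there are $D$ and $c>0$ such that $c_G(\delta)\ge c$ for every finite group $G$ with no irreducible representation of dimension $d$ satisfying $1<d\le D$.
\end{cor}
\begin{proof}
Otherwise, for each $n$ there is a finite group $G_n$ with no irreducible representation of dimension in $(1,n]$ and with $c_{G_n}(\delta)<1/n$. Their ultraproduct contradicts Theorem \ref{T:AbelianComp}.
\end{proof}

\section{Groups of prime power order}\label{S:p}

We now prove our main result.

\begin{theorem}\label{T:Main}
Let $\C$ be a class of finite groups closed under subgroups and quotients. Then the following are equivalent:
\begin{enumerate}[$(a)$]
\item The class $\C$ is recurrent.
\item For each prime $p$, the $p$-groups in $\C$ form a recurrent class.
\end{enumerate}
\end{theorem}
\begin{proof}
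Clearly $(a)$ implies $(b)$. Assume $(b)$. By Corollary \ref{C:Nilpotent}, it is enough to show that the nilpotent members of $\C$ form a recurrent class.

Fix $\delta$, and let $D$ and $c$ be given by Corollary \ref{C:Linear} for $\delta/2$. A nilpotent group $G\in\C$ decomposes as
$$
G=G_0\times\prod_{p\le D}G_p,
$$
where $G_p$ is its Sylow $p$-subgroup and all prime divisors of $|G_0|$ exceed $D$. Since character degrees divide the order of the group, Corollary \ref{C:Linear} applies to $G_0$.

Let $g_0$ be uniformly random in $G_0$. If $\mu(A)\ge\delta$, then $\E\,\mu(A_{g_0})\ge\delta c/2$ by Lemma \ref{L:Basic}$(i)$. Continue with one step in each $G_p$. This is a walk of length at most $D$ whose final position is uniformly distributed in $G$. Its steps lie in the class of $p$-groups in $\C$ with $p\le D$, which is recurrent by $(b)$. Lemma \ref{L:Walk} now bounds $\Lambda(A)$ from below, independently of $G$.
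\end{proof}

\begin{cor}\label{C:Sylow}
For any $\delta>0$ there are $P$ and $c>0$ such that $c_G(\delta)\ge c$ for every finite group $G$ whose Sylow $p$-subgroups are abelian for all $p\le P$.
\end{cor}
\begin{proof}
Otherwise, for each $n$ there is a finite group $G_n$ with $c_{G_n}(\delta)<1/n$ whose Sylow $p$-subgroups are abelian for all $p\le n$. Let $\C$ consist of all quotients of subgroups of the $G_n$. For each prime $p$, all but finitely many of the $p$-groups in $\C$ are abelian, so they form a recurrent class. By Theorem \ref{T:Main} the class $\C$ is recurrent, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Red}]
One direction is trivial. Suppose that, for each prime $p$, the finite $p$-groups form a recurrent class. By Theorem \ref{T:Main}, the class of all finite groups is recurrent.

Every compact Lie group $G$ has a finite subgroup $F$ with $G=FG^0$, where $G^0$ is the identity component, see \cite[Theorem 6.36]{HoMo}. A step in $F$ followed by a step in $G^0$ is then a uniform walk. By Corollary \ref{C:Connected} and Lemma \ref{L:Walk}, the compact Lie groups form a recurrent class. Lemma \ref{L:Basic}$(iii)$ extends this to all compact groups.
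\end{proof}

\subsection{An example}
Our arguments also cover some $p$-groups of unbounded class and with unboundedly many generators.

\begin{example}
The finite direct products of upper unitriangular groups, of any sizes and over any finite fields, form a recurrent class.

Let $U$ be such a product. Let $U_i$ be the subgroup generated by the root subgroups at the positions $(a,b)$ with $b-a\ge i$, in all factors. The $s$th derived subgroup of $U$ is $U_{2^s}$. Since $U$ is solvable, the series constructed in Lemma \ref{L:Series} has abelian factors. Hence $U/L_D(U)$ is a quotient of $U/U_{2^s}$ for some $s$ depending only on $D$.

The root subgroups at the positions $(a,a+i)$ with $\lfloor a/i\rfloor$ even generate an abelian subgroup, and so do those with $\lfloor a/i\rfloor$ odd. The product of these two subgroups maps onto $U_i/U_{i+1}$. Stepping through them for $i=1,\dots,2^s-1$ gives a uniform abelian walk in $U/U_{2^s}$. The claim follows from Lemma \ref{L:Walk} and Proposition \ref{P:Quotient}.
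\end{example}

Abelian walks cannot treat all $p$-groups. Consider the relatively free group of rank $r$, class two and odd prime exponent $p$. Each of its abelian subgroups has an image of order at most $p$ in the Frattini quotient. So an abelian walk of length $\ell$ starting at the identity ends in the Frattini subgroup with probability at least $p^{-\ell}$, and it is not uniform when $\ell<r$. For $r\ge2$ this group has irreducible representations of dimension $p$, so for fixed $p$ Corollary \ref{C:Linear} does not apply either. The remaining case of Theorem \ref{T:Red} therefore needs a further idea.

\end{document}
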